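\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\docc}{d_{\rm occ}}
\newcommand{\dlab}{d_{\rm lab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Cutoff for the Bose--Einstein Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Burnside process for $n$ balls in $k$
boxes, whose equilibrium is the Bose--Einstein distribution. We find
its mixing time and prove cutoff in total variation whenever $n$ and
$k$ tend to infinity, both for the occupancy numbers and for labelled
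balls. In particular, for $n\geq k$ the occupancy numbers mix in
$(e+o(1))\log k$ steps, however large $n$ is, whereas the classical
coupling bound is of order $k\log n$. The proofs realize the chain
through the passage of subordinators across exponential marks, and
compare it with a nested regenerative composition.
\end{abstract}
\noindent Keywords: Bose--Einstein distribution, Burnside process,
cutoff, mixing time, regenerative composition structure, subordinator.

\section{Introduction}

The Burnside process with $n$ balls and $k$ boxes is a Markov chain
$(X_t)_{t\geq0}$ on $[k]^n$, where $[k]=\{1,\dots,k\}$ and the $i$th
coordinate is the box holding ball $i$. In one step the balls within
each box are permuted uniformly at random, and every cycle is then
moved, as a whole, to an independent uniformly chosen box. The
stationary law $\pi$ is obtained by drawing a uniform point $D$ from
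the simplex of probability vectors on $[k]$, and placing the balls
independently according to $D$. The occupancy numbers
$N(X_t)=(N_1,\dots,N_k)$ form a Markov chain too, the {\it
Bose--Einstein chain}. Its stationary law is uniform on the
nonnegative integer vectors with sum $n$.

This is the basic instance of Jerrum's algorithm \cite{Jer} for
sampling a uniform orbit of a group action. The algorithm can be very
slow \cite{GolJer}, and there are few actions for which its speed is
known. The speed is measured by the total variation distances
$$\dlab(t):=\max_x\|\mmp_x(X_t\in\cdot)-\pi\|_{\rm TV},\quad
\docc(t):=\max_x\|\mmp_x(N(X_t)\in\cdot)-\pi(N\in\cdot)\|_{\rm TV}.$$
Both are nonincreasing, and $\docc\leq\dlab$. A sequence of distances
$d$ has {\it cutoff at} $T$ if $d(\lfloor(1-\delta)T\rfloor)\to1$ and
$d(\lceil(1+\delta)T\rceil)\to0$ for each $\delta\in(0,1)$.

A coupling given by Aldous and Fill \cite[Chapter 12]{AF} shows that
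$\dlab(t)\leq n(1-1/k)^t$, so about $k\log n$ steps suffice. Diaconis
\cite{Dia} proved that for fixed $k$, with all balls initially in one
box, the number of steps needed stays bounded as $n\to\infty$. The
constants in that result deteriorate as $k$ grows. The case $k=2$ is
now understood in great detail, by spectral methods \cite{DZ,DLR}.
Crane and Lalley \cite{CL} proved cutoff for a general class of chains
on $[k]^n$ driven by random stochastic matrices, again with $k$ fixed.
These works leave open the rate of convergence when the number of
boxes grows. For $k=n$, to our knowledge, even the order of the mixing
time has not been determined.

In this paper we solve this problem. Put $m:=\min(n,k)$ and
\begin{equation}\label{T}
T(n,k):=\max\Big\{\frac e2\log(nm),\ \log_2\big(n\min(n,\sqrt k)\big)\Big\}.
\end{equation}
Assuming only that $m\to\infty$, we prove that $\docc$ has cutoff at
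$T(m,k)$ (Theorem \ref{occ}) and that $\dlab$ has cutoff at $T(n,k)$
(Theorem \ref{lab}). The width of the cutoff window is not studied
here.

Our approach has parallels with the work of Gnedin, Iksanov and Marynych
\cite{GIM} on coalescents with dust. They single out the {\it primary}
clusters, not yet touched by collisions, and realize their evolution
by letting a subordinator pass through exponential marks. The effect
of the other clusters is bounded by means of linear recursions. We
use a similar realization and borrow their term, calling a group of balls primary if it has never been
split. The primary clusters form a nested regenerative composition,
and the two terms in \eqref{T} are the times needed for the largest of
them, and for the pairs they contain, to disappear in the equilibrium
fluctuations. A similar competition governs the heights of nested
occupancy schemes \cite{Ber,Jos}, where clusters never meet again.

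The main work is to show that no other trace of the initial state
lasts longer. For this we use the invariance of Dirichlet matrices
under time reversal, a consequence of the beta-gamma algebra that is
familiar from \cite{ChaLet,Sab}. It yields a representation akin to
the hidden temperatures of \cite{DFG}.

Writing $\gamma_0=2e\log2-2\approx1.77$ and
$\gamma_1=(e\log2-1)/(2-e\log2)\approx7.63$, the results break down as
follows.
\begin{itemize}
\item[(i)] Case $k\geq n^2$. Both cutoffs occur at $2\log_2n$.
\item[(ii)] Case $n^{\gamma_0}\leq k\leq n^2$. Both cutoffs occur at
$\log_2(n\sqrt k)$.
\item[(iii)] Case $n\leq k\leq n^{\gamma_0}$. Both cutoffs occur at
$e\log n$.
\item[(iv)] Case $k\leq n\leq k^{\gamma_1}$. The occupancy numbers mix
at time $e\log k$, and the labelled balls at time $(e/2)\log(nk)$.
\item[(v)] Case $n\geq k^{\gamma_1}$. The occupancy numbers mix at
time $e\log k$, and the labelled balls at time $\log_2(n\sqrt k)$.
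\end{itemize}

\section{Subordinators and primary clusters}

Limits are taken along a sequence of pairs $(n,k)$ with $m\to\infty$.
When cases are distinguished we tacitly pass to a subsequence. We
write w.h.p.\ for `with probability tending to one', and $c,C$ for
positive absolute constants. For $v\in\mr^k$ let $\|v\|_\theta$ be the
$\ell^\theta$-norm, $\|v\|:=\|v\|_2$ and $\av v:=k^{-1}\sum_bv(b)$.
Products and functions of vectors are taken coordinatewise.

Consider a compound Poisson subordinator with standard exponential
jumps, and let $\Gamma_j$ be its position after $j$ jumps. Give the
balls of a box independent standard exponential marks, and group
together those whose marks are passed by the same jump. Given the
subordinator, jump $j$ takes each ball with probability
$P_j=e^{-\Gamma_{j-1}}-e^{-\Gamma_j}$. These are the uniform
stick-breaking frequencies, so the groups are distributed like the
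cycles of a uniform permutation, see \cite{GP}. Since
$\me P_j^\theta=(1+\theta)^{-j}$,
\begin{equation}\label{mom}
\me\sum_jP_j^\theta=1/\theta,\qquad\theta>0.
\end{equation}

To every step $u\geq1$ and box $a$ attach an independent subordinator,
with frequencies $P^u_{a,j}$, and to each of its jumps an independent
uniform address $C^u_{a,j}\in[k]$. We call this collection the {\it
environment}. The Burnside process is obtained by drawing fresh marks
at each step and sending every ball to the address of the jump which
passes its mark. Given the environment, the balls move independently,
with transition matrices
$$M_u(a,b)=\sum_jP^u_{a,j}1(C^u_{a,j}=b).$$
In particular, any subset of the balls performs a Burnside process.
The rows of these matrices are independent and have the
Dirichlet$(1/k,\dots,1/k)$ law \cite{Set}. Let $p^a_t$ be row $a$ of
$M_1\cdots M_t$, let $\mu_a$ be the proportion of balls initially in
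box $a$, and put $\bar p_t:=\sum_a\mu_ap_t^a$.

A box $b_0$ and indices $j_1,j_2,\dots$ determine positions and
weights
$$b_u=C^u_{b_{u-1},j_u},\qquad w_0=1,\quad w_u=w_{u-1}P^u_{b_{u-1},j_u}.$$
The balls from $b_0$ which are taken by jumps $j_1,\dots,j_t$ form a
{\it primary cluster}. Each ball from $b_0$ belongs to it with
conditional probability $w_t$.

\begin{lemma}\label{heavy}
Let $\beta>0$, $t\to\infty$ and $t=o(k)$. For $b_0=1$ the indices can
be chosen, depending on the environment, so that w.h.p.
$$w_u\geq\exp(-u/e-\beta t)\quad\text{for all }u\leq t.$$
The jump used at step $u$ belongs to a list which is determined by the
first $u-1$ steps, and whose length is bounded in terms of $\beta$.
\end{lemma}
\begin{proof}
Consider first the tree in which every vertex splits its weight by an
independent copy of $(P_j)$, and let $L_r$ be the largest log-weight
in generation $r$. Kingman's first-birth theorem \cite{Kin} states
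that, almost surely,
$$L_r/r\to\inf_{\theta>0}\theta^{-1}\log\me\sum_jP_j^\theta=-1/e.$$
The means converge too, since $L_r$ lies between $0$ and a sum of $r$
independent copies of $\log P_1$. Hence we can fix $r$, and then $J$,
so that the largest log-weight among the vertices in $[J]^r$ has mean
at least $-r(1/e+\beta/2)$.

At times $0,r,2r,\dots$ inspect all continuations of the current path
with indices in $[J]^r$, and follow the heaviest. As long as the
inspected vertices of each generation occupy different boxes, they use
independent subordinators. This fails with probability at most
$rJ^{2r}/k$ per block. So w.h.p.\ the log-weights of the first
$\lceil t/r\rceil$ blocks coincide with independent copies of the
above maximum. The strong law of large numbers and the monotonicity of
$w_u$ finish the proof.
\end{proof}

Next we estimate the effect of primary clusters meeting in one box.
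Let $\rho:=(k-1)/(2k)$.

\begin{lemma}\label{step}
For a fixed row vector $v$ and $v'=vM_1$,
$$\me\|v'\|^2=\rho\|v\|^2+k\av v^2,\qquad
\Var\|v'\|^2\leq\|v\|_4^4+2\|v\|^4/k.$$
If $\av v=0$, then for $\theta=3,4$
\begin{equation}\label{high}
\me\|v'\|_\theta^\theta\leq\|v\|_\theta^\theta/\theta+3k^{1-\theta/2}\|v\|^\theta.
\end{equation}
\end{lemma}
\begin{proof}
List the numbers $v(a)P^1_{a,j}$ as $(d_i)$, with addresses $(C_i)$.
Then
$$\|v'\|^2=\sum_i d_i^2+\sum_{i\neq j}d_id_j1(C_i=C_j),$$
and the indicators of distinct unordered pairs are uncorrelated. Given
$(d_i)$, the mean is $(1-1/k)\sum d_i^2+k\av v^2$ and the variance is
at most $2\|v\|^4/k$. Moreover, $\sum d_i^2$ has mean $\|v\|^2/2$ and
variance at most $\|v\|_4^4$. If $\av v=0$, then
$v'(b)=\sum_id_i(1(C_i=b)-1/k)$, and \eqref{high} follows from Lemma
\ref{ros} in the Appendix and \eqref{mom}.
\end{proof}

Let $v_u=v_0M_1\cdots M_u$. For a fixed probability vector $v_0$,
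iteration gives
\begin{equation}\label{mean}
\me\|v_t\|^2=\frac2{k+1}+\rho^t\Big(\|v_0\|^2-\frac2{k+1}\Big),
\end{equation}
and for any fixed $v_0$
\begin{equation}\label{var}
\Var\|v_t\|^2\leq8\cdot4^{-t}\sum_{u<t}4^u\,\me\big(\|v_u\|_4^4+\|v_u\|^4/k\big).
\end{equation}
Suppose $v_0$ is independent of the environment and $\av{v_0}=0$.
Then Lemma \ref{rec} in the Appendix applies to $4^u\me\|v_u\|^4$ and
$4^u\me\|v_u\|_4^4$. It shows that for $t\leq\sqrt k$
\begin{equation}\label{sum}
\sum_{u<t}4^u\,\me\big(\|v_u\|_4^4+\|v_u\|^4/k\big)\leq
C\big(t\,\me\|v_0\|_4^4+t^2\,\me\|v_0\|^4/k\big).
\end{equation}
If in addition $v_0$ is a fixed unit vector, we obtain
\begin{equation}\label{conc}
\me\,2^t\|v_t\|^2=(1-1/k)^t,\qquad
\Var(2^t\|v_t\|^2)\leq C\big(t\|v_0\|_4^4+t^2/k\big).
\end{equation}

\section{Coupling with the stationary chain}

\subsection{The reversed environment}

Let $g_0$ be a vector of $k$ independent standard exponential
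variables, independent of the environment. Put
$$g_u:=g_{u-1}M_u,\qquad D_u:=\frac{g_u}{\|g_u\|_1},\qquad
\hat M_u(b,a):=\frac{g_{u-1}(a)M_u(a,b)}{g_u(b)}.$$
Let $\varphi_u^a$ be column $a$ of $\hat M_u\cdots\hat M_1$, and
$\cG_u:=\sigma(\hat M_1,\dots,\hat M_u)$.

\begin{lemma}\label{dual}
For each $t$ the variables $\hat M_1,\dots,\hat M_t,g_t$ are
independent, with $\hat M_u\stackrel d=M_1$ and $g_t\stackrel d=g_0$.
Moreover,
\begin{equation}\label{rev}
p_t^a=g_t\varphi_t^a/g_0(a).
\end{equation}
\end{lemma}
\begin{proof}
A Dirichlet$(1/k,\dots,1/k)$ vector multiplied by an independent
exponential variable has independent gamma$(1/k)$ coordinates. So the
entries $g_0(a)M_1(a,b)$ are i.i.d. Reading this matrix by columns
proves the first claim for $t=1$, and induction gives the general
case. In \eqref{rev} the factors $g_u$ telescope.
\end{proof}

In particular, every $D_t$ is uniform on the simplex. For a given
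$t\geq 2$ define
$$f^a:=\varphi_t^a/\av{\varphi_{t-1}^a},\qquad\eps^a:=f^a-1.$$
Then $p_t^a$ is proportional to $D_tf^a$, and $D_t$ is independent of
the $f^a$'s. Given $\cG_{t-1}$, the vectors $(\eps^a(b))_{a\in[k]}$,
$b\in[k]$, are i.i.d.\ and centered. We measure their size by
$$\omega(y):=(1+y)^{e/2}-1-ey/2,\qquad y\geq0.$$
This function is increasing and convex. It satisfies
$\omega(y)\leq Cy^{e/2}$ for all $y$, and $\omega(y)\geq cy^{e/2}$ for
$y\geq1/4$. The function $z\mapsto\omega(z^2)$ is $O(z^4)$ at zero and
has a bounded fourth derivative.

\begin{lemma}\label{prim}
Let $y_0\geq0$ be a fixed column with $\av{y_0}=1$. Put
$y_u=\hat M_uy_{u-1}$ and $\eta_u=y_u-\av{y_{u-1}}$. For $t\geq1$ and
$\lambda>0$ we have $\me\eta_t(1)^2\leq k2^{-t}$ and
$$\me\,\omega(\lambda\eta_t(1)^2)\leq
C\lambda^{e/2}k^{e-1}e^{-t}+Ct^2e^{24t/\sqrt k}(\lambda k2^{-t})^2.$$
\end{lemma}
The first term is the contribution of single paths, that is, of
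primary clusters. The second accounts for their superposition.
\begin{proof}
Let $z_u=y_u-\av{y_u}=\eta_u-\av{\eta_u}$ and $V_u=\av{z_u^2}$. Note
that $V_0\leq k$ and $\av{|z_0|^\theta}\leq2k^{\theta-1}$ for
$\theta\geq1$. Represent the rows of $\hat M_u$ by frequencies
$P_{b,j}$ and addresses. Given $\cG_{u-1}$, each of $\eta_u(1)$ and
$z_u(1)$ is then distributed like $\sum_jQ_j\xi_j$, where the $\xi_j$
are independent uniform picks from the coordinates of $z_{u-1}$,
independent of the weights $Q_j$. For $\eta_u(1)$ the weights are
$P_{1,j}$. For $z_u(1)$ they are $(1-1/k)P_{1,j}$ and $-P_{b,j}/k$,
$b\neq1$. In both cases
$$\sum_jQ_j^2\leq1,\qquad\me\sum_j|Q_j|^\theta\leq1/\theta\quad(\theta\geq2).$$
Taking $\theta=2$ gives the first assertion.

Let $F\geq0$ be $O(z^4)$ at zero, with a bounded continuous fourth
derivative, and put $F^*(z)=\me\sum_jF(Q_jz)$. By Lemma \ref{ros},
each of $\me F(\eta_u(1))$ and $\me\av{F(z_u)}$ is at most
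\begin{equation}\label{lin}
\me\av{F^*(z_{u-1})}+\tfrac18\|F^{(4)}\|_\infty\,\me V_{u-1}^2,
\end{equation}
with the corresponding weights. Passing from $F$ to $F^*$ divides the
bound on the fourth derivative by $4$, and turns a bound
$F\leq A|z|^e$ into $F^*\leq(A/e)|z|^e$. Iterating from
$F(z)=\omega(\lambda z^2)$, we get
\begin{equation}\label{iter}
\me\,\omega(\lambda\eta_t(1)^2)\leq
C\lambda^{e/2}e^{-t}k^{e-1}+C\lambda^24^{-t}\sum_{u<t}4^u\me V_u^2.
\end{equation}

Put $a_u=4^u\me V_u^2$ and $b_u=4^u\me\av{z_u^4}/k$. We have
$V_u\leq\av{\eta_u^2}$, an average of conditionally i.i.d.\ terms with
mean $V_{u-1}/2$. Thus
$\me V_u^2\leq\me V_{u-1}^2/4+\me\eta_u(1)^4/k$, and \eqref{lin} with
$F(z)=z^4$ yields
$$a_u\leq(1+12/k)a_{u-1}+b_{u-1},\qquad b_u\leq b_{u-1}+12a_{u-1}/k.$$
Since $a_0,b_0\leq2k^2$, Lemma \ref{rec} gives
$a_u\leq Ctk^2e^{24t/\sqrt k}$ for $u\leq t$. Insert this in
\eqref{iter}.
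\end{proof}

To pass to $\eps^a$ we must control the denominators
$\av{\varphi^a_{t-1}}$ for all $a$ at once.

\begin{lemma}\label{epsmom}
Let $k\to\infty$ and $t\geq\log k$. There are events
$\cE\in\cG_{t-1}$ with $\mmp(\cE)\to1$ such that, uniformly in
$a,b\in[k]$ and $\lambda>0$,
\begin{align*}
\me[\eps^a(b)^2;\cE]&\leq e^{o(t)}k2^{-t},\\
\me[\omega(\lambda\eps^a(b)^2);\cE]&\leq
e^{o(t)}\big(\lambda^{e/2}k^{e-1}e^{-t}+(\lambda k2^{-t})^2\big).
\end{align*}
\end{lemma}
\begin{proof}
Put $h=\log k$, $j=\lceil2\sqrt h\rceil$, $K=e^{2\sqrt h}$ and
$$\cE:=\Big\{\min_{1\leq u\leq j}\av{\varphi_u^a}\leq K\av{\varphi_{t-1}^a}
\text{ for all }a\Big\}.$$
On $\cE$,
$$|\eps^a(b)|\leq K\max_{1\leq u\leq j}
|\varphi_t^a(b)-\av{\varphi_{t-1}^a}|/\av{\varphi_u^a}.$$
Given $\cG_u$, Lemma \ref{prim} applies to the $u$th ratio, with $t-u$
in place of $t$. Summing over $u$ costs at most a factor
$jK^44^j=e^{o(t)}$, and proves both estimates.

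It remains to show that $\mmp(\cE)\to1$. By \eqref{rev},
$$H_u^a:=\sum_bp_u^a(b)/g_u(b)=k\av{\varphi_u^a}/g_0(a).$$
W.h.p.\ $\max_bg_{t-1}(b)\leq2h$, and then $H_{t-1}^a\geq1/(2h)$ for
all $a$. Let $E_u$ be the event that $\min_bg_u(b)\geq k^{-2}$ and at
most $2k/h$ coordinates of $g_u$ are smaller than $1/h$. A union bound
and Chebyshev's inequality give $\mmp(E_u^c)\leq(1+h)/k$, so
$E_0,\dots,E_j$ all occur w.h.p.

Condition on $g_0,M_1,\dots,M_u$, and suppose that $E_u$ occurs. For
any boxes $i,b$,
$$g_{u+1}(b)\geq Y_{ib}:=h^{-1}\max\{M_{u+1}(i',b):\ i'\neq i,\ g_u(i')\geq1/h\}.$$
The maximum is over at least $k(1-3/h)$ independent
beta$(1/k,1-1/k)$ variables. Each of them dominates a beta$(1/k,1)$
variable, whose distribution function is $y^{1/k}$. Hence for
$k^{-2}\leq y\leq1/h$
$$\mmp(Y_{ib}\leq y)\leq(hy)^{1-3/h}\leq e^6hy,$$
which implies $\me\min(k^2,1/Y_{ib})\leq Ch^2$. The variable $Y_{ib}$
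is independent of row $i$ of $M_{u+1}$, and
$$H_{u+1}^a1(E_{u+1})\leq\sum_{i,b}p_u^a(i)M_{u+1}(i,b)\min(k^2,1/Y_{ib}).$$
So the left side has conditional mean at most $Ch^2$. Applying
Markov's inequality $j$ times, we get for large $k$
$$\mmp\Big(E_0\cap\dots\cap E_j,\ \min_{1\leq u\leq j}H_u^a>K/(2h)\Big)
\leq(Ch^3/K)^j\leq k^{-2}.$$
A union bound over $a$ completes the proof.
\end{proof}

\subsection{Poissonization}

Fix $s>0$ and a probability vector $\mu$ on a finite set of colours.
For a function $f=1+\eps\geq0$ of the colour, write
$\bar f=\mu(f)=\sum_a\mu_af^a$, and similarly $\bar\eps=\mu(\eps)$.
Fill one box as follows: draw a standard exponential $g$, take
independent Poisson$(sg\mu_af^a)$ numbers of balls of each colour $a$,
and list the colours in random order. The list has the law
$${\sf Q}_f(a_1,\dots,a_r)=(1+s\bar f)^{-r-1}\prod_{i=1}^rs\mu_{a_i}f^{a_i},
\qquad r\geq0.$$
Put
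$$B:=s\mu(\eps^2)-s^2\bar\eps^{\,2}/(1+s),$$
and let ${\sf H}^2({\sf P},{\sf Q})=\sum(\sqrt{\sf P}-\sqrt{\sf Q})^2$
be the squared Hellinger distance.

\begin{lemma}\label{box}
If $\eps$ is random, bounded and centered, then
$${\sf H}^2(\me{\sf Q}_{1+\eps},{\sf Q}_1)\leq
C(\me B)^2+C\min(s,1)^{e/2}\,\me\,\omega(B).$$
\end{lemma}
\begin{proof}
In this proof norms refer to $L^1({\sf Q}_1)$ and $L^2({\sf Q}_1)$.
For fixed $\eps$ write ${\sf Q}_f/{\sf Q}_1=1+L+U$, where
$$L=\sum_{i=1}^r\eps^{a_i}-(r+1)s\bar\eps/(1+s)$$
is linear in $\eps$. Under ${\sf Q}_f$ the length $r$ is geometric
with mean $s\bar f$, and the colours are i.i.d.\ with law
$\mu f/\bar f$. It follows that $L$ has mean $0$ and variance $B$
under ${\sf Q}_1$, and mean $B$ under ${\sf Q}_f$. For $B<1$,
\begin{equation}\label{geo}
\|{\sf Q}_f/{\sf Q}_1\|_2^2=\sum_{r\geq0}
\frac{(1+s)^{r+1}(s\mu(f^2))^r}{(1+s\bar f)^{2r+2}}=\frac1{1-B},
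\end{equation}
whence $\|U\|_2^2=B^2/(1-B)$.

We claim that $U=U'+U''$ with
\begin{equation}\label{split}
\|U'\|_2\leq CB,\qquad\|U''\|_1\leq C\min(s,1)^{e/2}\omega(B).
\end{equation}
If $B\leq1/2$, take $U''=0$. If $B>1/2$ and $s\geq1$, take $U'=0$ and
use $\|U\|_1\leq2+\sqrt B$. If $B>1/2$ and $s<1$, take
$U'=U1(r\leq2)$. In this case $B\leq s\mu(\eps^2)\leq2B$ and
$s\mu(f^2)\leq8B$. The first three terms of the series in \eqref{geo}
are therefore at most $CB^2$, and $\|1+L\|_2\leq CB$, which bounds
$U'$. Further, $y:=s\mu(\eps^2)^{1/2}$ satisfies $s/2<y^2\leq2sB$.
Estimating the three terms of $U={\sf Q}_f/{\sf Q}_1-1-L$ on
$\{r\geq3\}$ separately gives
$$\|U''\|_1\leq\min(1,(s+y)^3)+s^3+Cs^2y\leq Cy^e\leq C(sB)^{e/2}.$$
This proves \eqref{split}.

Since $\me L=0$, the mixture has density $1+\me U'+\me U''$. To
conclude, use Minkowski's inequality and
$$(\sqrt{1+x+x'}-1)^2\leq\min\big((x+x')^2,|x+x'|\big)\leq4x^2+2|x'|.\qedhere$$
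\end{proof}

We return to the chain, colouring each ball by its initial box. Let
$\bar f=\sum_a\mu_af^a=1+\bar\eps$, and let $q$ be the probability
vector proportional to $D_t\bar f$.

\begin{proposition}\label{upper}
Let $k\to\infty$ and $t\geq\log k$. Then
\begin{equation}\label{up}
\dlab(t)\leq o(1)+e^{o(t)}\Big(n\sqrt k\,2^{-t}+\big((nm)^{e/2}e^{-t}\big)^{1/2}\Big).
\end{equation}
If $n$ balls are placed independently according to $q$, the distance
of their law from $\pi$ is at most, uniformly in $n$ and $\mu$,
\begin{equation}\label{upq}
o(1)+e^{o(t)}\Big(k^{3/2}2^{-t}+\big(k^ee^{-t}\big)^{1/2}\Big).
\end{equation}
\end{proposition}
\begin{proof}
Let $s=t^2n/k$. Given $g_0$ and the environment, put in box $b$ a
Poisson number of balls of colour $a$, with mean
$s\mu_ag_t(b)f^a(b)$, independently for all $a,b$. By \eqref{rev}, the
balls of colour $a$ are then a sample from $p_t^a$. If for every $a$
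there are at least $n\mu_a$ of them, select $n\mu_a$ in random order
and assign their boxes to the balls which started in $a$. Otherwise
declare failure. The subprobability law of the output on success is
dominated by the law of $X_t$.

The same procedure applied to ${\sf Q}_1^{\otimes k}$ gives a law
dominated by $\pi$, and it fails with probability at most
$\mmp(\av{g_t}<1/2)+ke^{-t^2/16}=o(1)$. So it is enough to bound the
distance of the poissonized configuration from
${\sf Q}_1^{\otimes k}$.

By Lemma \ref{dual}, given $\cG_{t-1}$ the contents of the boxes are
i.i.d., with a law of the form treated in Lemma \ref{box}. Total
variation is at most ${\sf H}$, and ${\sf H}^2$ is subadditive for
products. Hence the distance is at most
$$\mmp(\cE^c)+C\sqrt k\,\me[B;\cE]+
C\big(k\min(s,1)^{e/2}\,\me[\omega(B);\cE]\big)^{1/2}.$$
If $B\leq\lambda\mu(\eps^2)$, then Lemma \ref{epsmom} and the
convexity of $\omega$ bound this by
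$$o(1)+e^{o(t)}\Big(\lambda k^{3/2}2^{-t}+
\big((\lambda\min(s,1)k^2)^{e/2}e^{-t}\big)^{1/2}\Big).$$
Taking $\lambda=s$ gives \eqref{up}. For \eqref{upq} repeat the
argument with a single colour and the function $\bar f$. Then
$B=s\bar\eps^{\,2}/(1+s)\leq\mu(\eps^2)$, so $\lambda=1$ is allowed.
\end{proof}

\begin{lemma}\label{uplab}
For $\delta>0$ and $t=\lceil(1+\delta)T(n,k)\rceil$ we have
$\dlab(t)\to0$.
\end{lemma}
\begin{proof}
Write $T=T(n,k)$ and note that $T\geq\log n$. If $k\leq n^2\log n$,
then eventually $t\geq\log k$, and
$$n\sqrt k\,2^{-t}\leq2^{-\delta T}\sqrt{\log n},\qquad
(nm)^{e/2}e^{-t}\leq e^{-\delta T}.$$
So \eqref{up} applies. Suppose $k>n^2\log n$. By \eqref{mean} and the
Cauchy--Schwarz inequality, two given balls share a box with
probability at most $2^{-t}+2/k=o(n^{-2})$, both at time $t$ and under
$\pi$. Both laws are invariant under permutations of the boxes, so
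they agree conditionally on all balls being in different boxes.
\end{proof}

\section{The occupancy numbers}

\subsection{More balls than boxes}

For $n\leq k$ the required upper bound is Lemma \ref{uplab}. For
$n>k$ the occupancy numbers mix sooner than that lemma indicates.

\begin{lemma}\label{upocc}
For $\delta>0$ and $t=\lceil(1+\delta)e\log k\rceil$ we have
$\docc(t)\to0$, uniformly in $n$.
\end{lemma}
\begin{proof}
We omit the index $t$. Since $e\log2>3/2$, the bound \eqref{upq} tends
to zero. By Lemma \ref{multi} in the Appendix, it therefore suffices
to prove that
$$\chi:=\sum_a\mu_a\sum_b(p^a(b)-\bar p(b))^2/\bar p(b)\to0$$
in probability, and that the laws of $\bar p$ and $q$ are $o(1)$ apart
in total variation.

Put $u_a=\sum_bD(b)f^a(b)$, so that $p^a=Df^a/u_a$. The $\eps^a(b)$,
$b\in[k]$, are conditionally i.i.d., centered and independent of $D$,
and $\me\|D\|^2\leq2/k$. So Lemma \ref{epsmom} gives
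$\me[(u_a-1)^2;\cE]=o(1/k)$, uniformly in $a$. It also gives
$\me[\eps^a(b)^2;\cE]=o(1)$ and
$\me[\omega(\bar\eps(b)^2);\cE]=o(1/k)$. Thus w.h.p.\
$|u_a-1|\leq1/2$ and $|\bar\eps(b)|\leq1/2$ for all $a,b$, and
\begin{equation}\label{alpha}
\alpha:=k\sum_a\mu_a(1/u_a-1)^2=o_P(1).
\end{equation}
On the same event $\bar p\geq D/3$. Bounding the variance of $p^a(b)$
under $\mu$ by its second moment about $D(b)$, we get
$$\chi\leq24\sum_{a,b}\mu_aD(b)\big(\eps^a(b)^2+(u_a-1)^2\big)=o_P(1).$$

Now condition on $\cG_t$. The $f^a$ become fixed positive vectors, and
$D$ remains uniform. In the coordinates $x=\log D$, taken modulo
constant vectors, the density of $D$ is proportional to
$\prod_bD(b)$, and $D\mapsto q$ is a translation. The vector $\bar p$
is the gradient of
$$x\mapsto\sum_a\mu_a\log\sum_be^{x_b}f^a(b),$$
which is strictly convex modulo constants. So $D\mapsto\bar p$ is
injective. The derivative of $x\mapsto\log\bar p$ is $I-K$, where
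$$K(b,b')=\sum_a\mu_ap^a(b)p^a(b')/\bar p(b).$$
This is a positive stochastic matrix, nonnegative definite in
$L^2(\bar p)$, with trace $1+\chi$. Its eigenvalues modulo constants
lie in $[0,1)$ and add up to $\chi$. Hence the Jacobian $J$ is
positive and at least $1-\chi$.

At the point $\bar p$, the density of $q$ divided by the density of
$\bar p$ equals
$$\Lambda=J\,\frac{\prod_br(b)}{(\sum_bD(b)r(b))^k},\qquad
r:=\sum_a\mu_a\nu^a/u_a,\quad\nu^a:=f^a/\bar f.$$
The distance between the two laws is at most $\me(1-\Lambda)^+$.
W.h.p.\ $r\geq2/3$, and then
\begin{equation}\label{lr}
\log(\Lambda/J)\geq\sum_b(1-kD(b))(r(b)-1)-\|r-1\|^2.
\end{equation}
Here $r-1=\sum_a\mu_a(1/u_a-1)\nu^a$. The $\cG_t$-measurable variable
$\Theta:=\sum_a\mu_a\av{(\nu^a)^2}$ is $O_P(1)$, because
$\bar f\geq1/2$ w.h.p. By the Cauchy--Schwarz inequality,
$\|r-1\|^2\leq\alpha\Theta$, and the square of the sum in \eqref{lr}
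is at most
$$\alpha\cdot\frac1k\sum_a\mu_a\Big(\sum_b(1-kD(b))\nu^a(b)\Big)^2.$$
For fixed $v$ the variance of $\sum_bkD(b)v(b)$ is at most $\|v\|^2$,
so the factor following $\alpha$ has conditional mean at most
$\Theta$. By \eqref{alpha}, the right side of \eqref{lr} is $o_P(1)$.
Therefore $\me(1-\Lambda)^+\to0$.
\end{proof}

\subsection{The fullest box and the number of pairs}

Under $\pi$ we have $\pi(N_b\geq j)\leq(n/(n+k-1))^j$ for integer $j$.
Since $kn/(n+k-1)\leq m$ and $n/(n+k-1)\leq e^{-m/(4n)}$,
\begin{equation}\label{max}
\pi\big(\max_bN_b>R\big)\to0,\qquad R:=8(n/m)\log m.
\end{equation}

\begin{lemma}\label{lowmax}
For $\delta\in(0,1)$ and $t=\lfloor(1-\delta)e\log m\rfloor$ we have
$\docc(t)\to1$.
\end{lemma}
\begin{proof}
Start with all balls in box $1$. By Lemma \ref{heavy}, w.h.p.\ some
primary cluster has weight $w_t\geq m^{-1+\delta/2}$. Its size is
conditionally binomial$(n,w_t)$, hence w.h.p.\ larger than $R$.
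\end{proof}

The second test counts pairs. For signs $\sigma_i=\pm1$ let
$$F(y):=\sum_{i\neq j}\sigma_i\sigma_j1(y_i=y_j).$$
Suppose the $y_i$ are independent, with laws $p_i$ whose average is
$\bar p$, and put $A=\sum_i\sigma_ip_i$. The linear part in the
Hoeffding decomposition of $F$ has variance at most
$4\sum_{i,b}p_i(b)(A(b)-\sigma_ip_i(b))^2$. The quadratic part has
variance at most $2n^2\|\bar p\|^2$. Hence
\begin{equation}\label{F}
\me F=\|A\|^2-\sum_i\|p_i\|^2,\qquad
\Var F\leq8n\sum_b\bar p(b)A(b)^2+10n^2\|\bar p\|^2.
\end{equation}
For $\delta\in(0,1)$ let
\begin{equation}\label{tpair}
t=\big\lfloor(1-\delta)\log_2\big(n\min(n,\sqrt k)\big)\big\rfloor,\qquad
r=2t^2,\qquad\Sigma=n^22^{-t}/r.
\end{equation}
Then $1+n/\sqrt k=o(\Sigma)$. Suppose $t\leq k^{1/3}$, and spread the
balls initially over $r$ boxes as evenly as possible. We apply
\eqref{F} given the environment. By \eqref{mean},
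\begin{equation}\label{small}
\sum_i\|p_i\|^2=o_P(\Sigma),\qquad
n^2\|\bar p_t\|^2=O_P(\Sigma+n^2/k)=o_P(\Sigma^2).
\end{equation}
The same estimates hold under $\pi$, where $p_i=D$ for all $i$.

\begin{lemma}\label{lowpair}
If $n\leq k$, then $\docc(t)\to1$ for $t$ as in \eqref{tpair}.
\end{lemma}
\begin{proof}
Here $t=O(\log k)$. Take all $\sigma_i=1$, so that $F$ is a function
of the occupancy numbers and $A=n\bar p_t$. Write $\bar p_u=D_u+v_u$.
Note that $\me\|D_u\|_\theta^\theta=O(k^{1-\theta})$ for $\theta=3,4$,
and $\me\|D_u\|^4=O(k^{-2})$. Thus $\av{v_0}=0$,
$\me\|v_0\|^4=O(r^{-2})$ and $\me\|v_0\|_4^4=O(r^{-3})$. Applying
\eqref{var} to $\bar p_u$ and \eqref{sum} to $v_u$ gives
$$\Var\|\bar p_t\|^2=o(4^{-t}r^{-2})+O(k^{-3}).$$
Since $n^2k^{-3/2}\leq n/\sqrt k$, this and \eqref{mean} show that
$\|A\|^2=2n^2/(k+1)+(1+o_P(1))\Sigma$. Also
$$n^3\|\bar p_t\|_3^3\leq4n^3\big(\|v_t\|^3+\|D_t\|_3^3\big)
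=O_P(\Sigma^{3/2}+n^3/k^2)=o_P(\Sigma^2).$$
By \eqref{F} and \eqref{small}, $(F-2n^2/(k+1))/\Sigma\to1$ in
probability.

Lemma \ref{step} and the stationarity of $(D_u)$ give
$\me\|D\|^2=2/(k+1)$ and $\Var\|D\|^2=O(k^{-3})$. So under $\pi$ the
same ratio tends to $0$.
\end{proof}

For $n\leq k$ we combine Lemmas \ref{uplab}, \ref{lowmax} and
\ref{lowpair}. For $n>k$ we have $T(m,k)=e\log k$, and combine Lemmas
\ref{upocc} and \ref{lowmax}. This proves our first main result.

\begin{thm}\label{occ}
If $m=\min(n,k)\to\infty$, then the Bose--Einstein chain has cutoff at
$$T(m,k)=\max\big\{e\log m,\ \log_2\big(m\min(m,\sqrt k)\big)\big\}.$$
\end{thm}

\noindent\textbf{Example: fixed density.} If $n/k$ tends to a positive
limit, the mixing time is asymptotic to $e\log n$, whatever the limit
is. The coupling bound of \cite{AF} is of order $n\log n$ in this
case.

\section{The labelled balls}

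For $n\leq k$ the cutoff of $\dlab$ follows from Lemma \ref{uplab} and
Theorem \ref{occ}. Assume now that $n>k$. We shall compare two halves
of the balls, which start in different boxes and carry opposite signs.
Let $Z_b$ be the sum of the signs in box $b$. Since balls may be
ignored, we can suppose that $n$ is even.

\subsection{The largest imbalance}

\begin{lemma}\label{imb}
If $k<n\leq k^8$, $\delta\in(0,1)$ and
$t=\lfloor(1-\delta)(e/2)\log(nk)\rfloor$, then $\dlab(t)\to1$.
\end{lemma}
\begin{proof}
By \eqref{max} and Hoeffding's inequality for sampling without
replacement, the event
$$G:=\big\{\max_bN_b\leq R,\ \max_b|Z_b|\leq\sqrt R\log k\big\}$$
has $\pi(G)\to1$. Start the positive balls in box $1$ and the negative
ones in box $2$. Put $v_u=p_u^1-p_u^2$, and take the path of Lemma
\ref{heavy} with $\beta=\delta/100$. We show that its weight is not
cancelled by the other primary clusters.

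For a jump $(a,j)$ of step $u$, specified by the previous steps, write
$$v_u(C^u_{a,j})=v_{u-1}(a)P^u_{a,j}+\zeta.$$
The other jumps have independent uniform addresses, and
$\av{v_{u-1}}=0$. Hence
$\me\zeta^2\leq\me\|v_{u-1}\|^2/k\leq4\cdot2^{-u}/k$. So w.h.p.\
$|\zeta|\leq t2^{-u/2}k^{-1/2}$ for all $u\leq t$ and all jumps in the
lists of Lemma \ref{heavy}. Along the chosen path this gives
$$\Big|\frac{v_t(b_t)}{w_t}-1\Big|\leq\sum_{u=1}^t\frac{t2^{-u/2}}{w_u\sqrt k}
\leq\frac{t^2}{\sqrt k}\exp\Big\{\Big(\frac1e-\frac{\log2}2+\beta\Big)t\Big\}\to0,$$
because $1/e-(\log2)/2<0.022$, $\beta<0.01$ and $t\leq13\log k$.

Thus w.h.p.\ the conditional mean of $Z_{b_t}$ given the environment
is at least $nw_t/4\geq\frac14\sqrt{n/k}\,(nk)^{\delta/3}$, which is
of larger order than $\sqrt R\log k$. The conditional variances of
$Z_{b_t}$ and $N_{b_t}$ are bounded by the conditional mean of
$N_{b_t}$. If that mean exceeds $2R$, then w.h.p.\ $N_{b_t}>R$.
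Otherwise w.h.p.\ $Z_{b_t}>\sqrt R\log k$. In both cases $G$ fails.
\end{proof}

\subsection{The sum of squared imbalances}

Estimate \eqref{conc} is of no use when $t$ is large compared with
$k$. The next lemma replaces it.

\begin{lemma}\label{long}
Let $v_0$ be a unit vector with $\av{v_0}=0$, and
$v_u=v_0M_1\cdots M_u$. If $k\to\infty$ and $t\geq k^{1/3}$, then for
each $\beta>0$ w.h.p.\ $\|v_t\|^2\geq2^{-(1+\beta)t}$.
\end{lemma}
\begin{proof}
Let $h=\lceil\log k\rceil$. The estimates below are uniform in $v_0$,
so they apply again at any stopping time.

First, choose $a$ with $|v_0(a)|\geq k^{-1/2}$, and let $b=C^1_{a,1}$.
Then $M_1(a,b)=P+(1-P)M'$, where $P$ is uniform on $(0,1)$ and $M'$ is
an independent beta$(1/k,1-1/k)$ variable. Given $M'$, $b$ and the
other rows, $v_1(b)$ is uniform on an interval of length
$|v_0(a)|(1-M')$. Since $\me\log^2(1-M')\leq C$, the one-step losses
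$Y_u:=\log^+(\|v_u\|^2/\|v_{u+1}\|^2)$ satisfy $\me Y_u^2\leq Ch^2$.

Second, \eqref{conc} gives $\me\|v_u\|^4\leq Ch4^{-u}$ for $u\leq h$.
By the Paley--Zygmund inequality, $2^h\|v_h\|^2\geq1/2$ with
probability at least $c/h$. Iterating \eqref{high} with $\theta=3$
gives
$$2^{3h/2}\,\me\|v_h\|_3^3\leq(2^{3/2}/3)^h+Chk^{-1/2}\leq Ck^{-1/20}.$$
Apply Markov's inequality at level $k^{-1/40}$, and use
$\|v\|_4\leq\|v\|_3$. For large $k$ it follows that, with probability
at least $c/(2h)$, the inequality
$$\|v_u\|_4^4\leq4k^{-1/30}\|v_u\|^4$$
holds at $u=h$. After $h^3$ such trials we see that the first time
$\tau$ at which it holds satisfies $\mmp(\tau>h^4)\leq e^{-ch^2/2}$.

Finally, let $\ell$ be an integer in $[k^{1/60},3k^{1/60}]$. Apply
\eqref{conc} and Chebyshev's inequality from time $\tau$. Outside an
event of probability $Ck^{-1/60}$ we have $\tau\leq h^4$ and
$\|v_\ell\|^2\geq2^{-\ell-1}\|v_\tau\|^2$. Therefore
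$$\me\log^+\big(2^{-\ell}/\|v_\ell\|^2\big)\leq1+Ch^5+C\ell hk^{-1/120}=o(\ell).$$
Cutting $[0,t]$ into blocks of such lengths gives
$\me\log^+(2^{-t}/\|v_t\|^2)=o(t)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{sq}
If $n>k$, then $\dlab(t)\to1$ for $t$ as in \eqref{tpair}.
\end{lemma}
\begin{proof}
Suppose first that $t\leq k^{1/3}$. Ignoring fewer than $r$ balls, we
may assume that $r$ divides $n$. Start with $n/r$ balls in each of $r$
boxes, positive in half of these boxes and negative in the others.
Then $A=nv_t$ in \eqref{F}, where $v_0$ has $r$ nonzero coordinates
$\pm1/r$. By \eqref{conc}, $\|A\|^2/\Sigma\to1$ in probability. By
\eqref{small},
$$n\sum_b\bar p_t(b)A(b)^2\leq n\|\bar p_t\|\,\|A\|^2=o_P(\Sigma^2).$$
So $F/\Sigma\to1$ in probability. Under $\pi$ we have $A=0$, and
$F/\Sigma\to0$.

If $t>k^{1/3}$, then $\log k=o(\log n)$. Start from two boxes, as in
Lemma \ref{imb}. Given the environment, $Z=(Z_b)$ has mean
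$A=n(p_t^1-p_t^2)/2$, and $\me\|Z-A\|^2\leq n$. By Lemma \ref{long},
w.h.p.\ $\|A\|^2\geq n^{1+\delta/2}$, so $\|Z\|^2/n\to\infty$ in
probability. Under $\pi$ we have $\me\|Z\|^2\leq n$.
\end{proof}

For $n>k^8$ the second term in \eqref{T} is the larger one. So Lemmas
\ref{imb} and \ref{sq} match the upper bound of Lemma \ref{uplab} for
all $n>k$, and we have proved the second main result.

\begin{thm}\label{lab}
If $m=\min(n,k)\to\infty$, then the Burnside process on $[k]^n$ has
cutoff at the time $T(n,k)$ given by \eqref{T}. In particular, its
mixing time is at most $(2+o(1))\log_2n$.
\end{thm}

\noindent\textbf{Example: two different cutoffs.} For $n=k^2$ the
occupancy numbers reach equilibrium at time $e\log k$, while the
labelled balls retain information about their initial boxes until
time $(3e/2)\log k$.

\section{Appendix}

\paragraph{Moments of sums.}
We need inequalities of Rosenthal's type with leading constant one.

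\begin{lemma}\label{ros}
Let $\xi_j$ be independent and centered, with
$\sum_j\|\xi_j\|_\infty<\infty$, and let $V=\sum_j\me\xi_j^2$. If
$F\geq0$ is of class $C^4$ and $F(0)=0$, then
$$\me F\Big(\sum_j\xi_j\Big)\leq\sum_j\me F(\xi_j)+\tfrac18\|F^{(4)}\|_\infty V^2.$$
Also
$\me|\sum_j\xi_j|^\theta\leq\sum_j\me|\xi_j|^\theta+3V^{\theta/2}$ for
$\theta=3,4$.
\end{lemma}
\begin{proof}
It suffices to treat finite sums. For independent centered $\xi,\xi'$
put $G(x)=\me F(x+\xi')-F(x)$. Taylor's formula gives
$|G''|\leq\frac12\|F^{(4)}\|_\infty\me\xi'^2$, and then
$$\me F(\xi+\xi')-\me F(\xi)-\me F(\xi')=\me G(\xi)-G(0)\leq
\tfrac14\|F^{(4)}\|_\infty\,\me\xi^2\,\me\xi'^2.$$
Adding the terms one by one proves the first claim, which includes the
case $\theta=4$. For $\theta=3$ add them using
$|x+y|^3\leq|x|^3+3x|x|y+3|x|y^2+|y|^3$.
\end{proof}

\paragraph{A pair of linear recursions.}

\begin{lemma}\label{rec}
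Suppose nonnegative sequences satisfy
$$a_{u+1}\leq(1+12/k)a_u+4b_u,\qquad b_{u+1}\leq b_u+12a_u/k.$$
Then $a_u\leq C(a_0+tb_0)e^{24t/\sqrt k}$ for $t\geq1$ and $u\leq t$.
If $t\leq\sqrt k$, then also $b_u\leq C(b_0+ta_0/k)$.
\end{lemma}
\begin{proof}
Let $\ell=\min(t,\sqrt k)$. At each step $a_u+\ell b_u$ grows by a
factor of at most $1+24/\ell$, and $t/\ell\leq1+t/\sqrt k$. This gives
the first bound. Summing the recursion for $b_u$ gives the second.
\end{proof}

\paragraph{Multinomial approximation.}
Dimension-free bounds of the following kind are due to Roos
\cite{Roos}. The proof uses the Gaussian argument of Han and
Niles-Weed \cite{HNW}.

\begin{lemma}\label{multi}
Let $n$ balls be placed independently with laws $p_1,\dots,p_n$, whose
average is $\bar p>0$. Put $\psi_j=p_j/\bar p-1$ and
$\chi=n^{-1}\sum_j\|\psi_j\|^2_{L^2(\bar p)}$. Then the law of the
occupancy numbers is within $2e\chi$ of the multinomial$(n,\bar p)$
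law in total variation.
\end{lemma}
\begin{proof}
Permute the balls at random. Their joint density with respect to
$\bar p^{\otimes n}$ becomes the orthogonal sum
$\sum_{I\subset[n]}h_{|I|}(y_I)$, where $h_\ell$ is the average of
$\psi_{j_1}\otimes\dots\otimes\psi_{j_\ell}$ over distinct indices.
Since $\sum_j\psi_j=0$, we have $h_1=0$.

Let $z_j$ be the inner product of $\psi_j$ with a standard complex
Gaussian vector in $L^2(\bar p)$, and let $e_\ell$ be the elementary
symmetric polynomial of degree $\ell$. As $h_\ell$ is symmetric,
Wick's formula gives
$$\me|e_\ell(z)|^2=\ell!\binom n\ell^2\|h_\ell\|^2.$$
From $\sum_jz_j=0$ we get
$|\prod_j(1+wz_j)|^2\leq\exp(|w|^2\|z\|^2)$ for complex $w$. Cauchy's
estimate then yields $|e_\ell(z)|^2\leq(e\|z\|^2/\ell)^\ell$. By
Minkowski's inequality, $\me\|z\|^{2\ell}\leq\ell!(n\chi)^\ell$. Since
$\binom n\ell\geq(n/\ell)^\ell$, the chi-square distance is
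$$\sum_{\ell=2}^n\binom n\ell\|h_\ell\|^2\leq\sum_{\ell\geq2}(e\chi)^\ell.$$
This proves the lemma if $e\chi\leq1/2$. Otherwise it is trivial.
\end{proof}

\end{document}
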